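# A Short Proof of the Minimax Rates for Federated Nonparametric Testing under Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chakraborty and Vuursteen determined the minimax separation rates for signal detection in white noise under federated differential privacy, with and without shared randomness. We give a short, self-contained proof of their theorem. For the lower bound, we bound the Hessian of the power function and minimize a function over a cube. No prior, coupling or Brascamp–Lieb inequality is needed. For the upper bound, each server releases either one noisy norm or one noisy vector of sign counts. The logarithmic gap between the bounds shrinks to $\log(N/\delta)$, and adaptation to unknown smoothness follows in a few lines. We also show that the original statement fails in two degenerate cases, and we prove it in all others.

## 1. Introduction

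When sensitive observations are held by several institutions, a joint test often has to be built from summaries that each institution has privatized separately. Its power then depends on how the observations are divided, and on whether the institutions share a random seed.

Cai, Chakraborty and Vuursteen [4] quantified both effects for nonparametric goodness-of-fit testing. Their rates have six regimes and their proof is long. This paper derives the same rates from elementary calculus and Gaussian concentration.

### 1.1. Federated testing under privacy constraints

Each of $m$ servers holds $n$ independent observations, and $N=mn$. Server $j$ turns its sample $X^{(j)}$ into a transcript $Y^{(j)}$, using its own randomness and a public seed $U$ that is independent of the data. A test $T\in\{0,1\}$ is then computed from the transcripts and the seed.

**Definition 1.** A protocol is $(\epsilon,\delta)$-differentially private (DP) if
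$$\mathbb P(Y^{(j)}\in A\mid X^{(j)}=x,U=u)\le e^\epsilon\,\mathbb P(Y^{(j)}\in A\mid X^{(j)}=x',U=u)+\delta$$
for all $j,u,A$ and all samples $x,x'$ that differ in one observation.

These protocols form the shared randomness class $\mathscr T_{\rm SHR}$. Those with constant $U$ form the local randomness class $\mathscr T_{\rm LR}$.

### 1.2. The testing problem

In wavelet coordinates, an observation from the white noise model is
$$(f_{lk}+\sigma Z_{lk})_{l\ge1,\,1\le k\le2^l},$$
with independent standard Gaussian $Z_{lk}$. Fix $s,R>0$, $2\le p\le\infty$ and $1\le q\le\infty$. The Besov norm $\|f\|_{\mathcal B}$ is the $\ell_q$ norm of the sequence $\big(2^{l(s+1/2-1/p)}\|f_{l\cdot}\|_p\big)_{l\ge1}$. We test $f=0$ against
$$H_t=\{f:\|f\|_2\ge t,\ \|f\|_{\mathcal B}\le R\},$$
with risk
$$\mathcal R(H_t,T)=\mathbb P_0T+\sup_{f\in H_t}\mathbb P_f(1-T).$$
The supremum is zero if $H_t$ is empty.

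### 1.3. Main results and contribution

The separation rate found in [4] is
$$\rho^2\asymp\Big(\frac{\sigma^2}{mn}\Big)^{\frac{2s}{2s+1/2}}+\varrho\wedge\bigg\{\Big(\frac{\sigma^2}{\sqrt m\,n\sqrt{1\wedge n\epsilon^2}}\Big)^{\frac{2s}{2s+1/2}}+\frac{\sigma^2}{mn^2\epsilon^2}\bigg\},\tag{1}$$
where
$$\varrho=\Big(\frac{\sigma^2}{mn^{3/2}\epsilon\sqrt{1\wedge n\epsilon^2}}\Big)^{\frac{2s}{2s+1}}\ \text{ for }\mathscr T_{\rm SHR},\qquad \varrho=\Big(\frac{\sigma^2}{mn^2\epsilon^2}\Big)^{\frac{2s}{2s+3/2}}\ \text{ for }\mathscr T_{\rm LR}.$$
Theorem 1 below establishes both rates. No lemma of [4] is used. The table shows what replaces each part of the original argument.

| In [4] | Here |
|---|---|
| Gaussian prior, chi-square divergence, Brascamp–Lieb inequality | Minimization over a cube |
| Two couplings and a coupling lemma | Replacement of one observation |
| Two modifications of the privacy mechanism | Clipping of the score |
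| Measurable Lipschitz extension from a typical set, over a grid of thresholds | One finite min–max formula |
| Allocation of coordinates to servers | Every server reports every coordinate |
| Separate analysis for shared randomness | Projection followed by the local test |

### 1.4. Related work

To our knowledge, [4] contains the only earlier proof of (1). Its lower bound builds on Szabó, Vuursteen and van Zanten [16], and Vuursteen [17] transfers the result to multinomial data. For one server, Gaussian mean testing was treated by Canonne et al. [6] and Narayanan [14]. They introduced the Lipschitz extension approach to this problem, and [6] also reduces Gaussian data to signs. Recent single-server results of Hung [10] and Kim [11] rely on coupling and transport inequalities for their lower bounds.

Several of our ingredients have precedents.

- Lemma 4 is the standard inequality behind score attacks [5], which [4] also uses to bound Fisher information.
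- Restricting to the least informative directions when there is no seed comes from [1, 16]. Using the seed for a random projection comes from [2, 16].
- Our min–max formula is a variant of the subset-based Lipschitz extensions of Cummings and Durfee [7] and Linder et al. [12]. The latter also shift by the subset size and take maxima over subsets.
- Step 5 of the lower bound is a contraction argument of the kind familiar in local privacy [8].
- The Hessian of the power function at the null is a classical tool for locally optimal tests [15]. Our cube argument is a maximum principle in the spirit of partial colouring [13].

We have not seen these last two ideas combined to prove a minimax testing bound.

### 1.5. Organization

Section 2 states the results. Sections 3 and 4 construct the tests for known and unknown smoothness, and Section 5 presents the lower bound. Appendix A proves the lower bound. Appendix B proves the guarantees for the tests and concludes.

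### 1.6. Notation and standard facts

Throughout, $0<\epsilon\le1$ and $0\le\delta<1$, with $\delta>0$ in upper bounds. We write
$$b=n\epsilon,\qquad w=b\wedge\sqrt n,\qquad \ell=\log(N/\delta).$$
The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\|\cdot\|_F$ is the Frobenius norm. Constants $c,C$ depend at most on $s$ and $R$, and $C_\alpha$ may also depend on $\alpha$. We use the following textbook facts.

- **Noise addition** [9, Theorems 3.6 and A.1]. Suppose that replacing one observation moves a statistic by at most $\Delta$ in Euclidean norm. Adding Gaussian noise of variance at least $2\Delta^2\log(2/\delta)/\epsilon^2$ to each coordinate gives $(\epsilon,\delta)$-DP. For a real statistic, adding Laplace noise of scale $\Delta/\epsilon$ gives $(\epsilon,0)$-DP.
- **Composition** [9, Theorem 3.16]. When several independently randomized transcripts are released, their privacy parameters add.
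- **Gaussian concentration** [3, Theorem 5.6]. If $h$ is $\Lambda$-Lipschitz and $Z$ is a standard Gaussian vector, then $\mathbb P(|h(Z)-\mathbb Eh(Z)|>x)\le2e^{-x^2/(2\Lambda^2)}$.

## 2. Minimax testing rates

### 2.1. The separation rate

For real $d>0$, put $r(d)=r_{\rm lo}(d)\wedge r_{\rm hi}(d)$, where
$$r_{\rm lo}(d)=\frac{\sqrt d}{\sqrt N\,w}\vee\frac1{mb^2},\qquad r_{\rm hi}(d)=\begin{cases}\dfrac{\sqrt d}N\vee\dfrac d{mbw}&\text{for }\mathscr T_{\rm SHR},\\[2mm]\dfrac{\sqrt d}N\vee\dfrac{d^{3/2}}{mb^2}&\text{for }\mathscr T_{\rm LR}.\end{cases}$$
The function $r$ is nondecreasing, and $r(xd)\le x^{3/2}r(d)$ for $x\ge1$. Since $w\le b$ and $b^2\le nw^2$, we also have
$$r(1)=\frac1{mw^2}=\frac1N\vee\frac1{mb^2},\qquad r_{\rm hi}(d)\ge\frac d{mb^2}\ge\frac d{Nw^2}\quad(d\ge1).\tag{2}$$
We define $\rho$ as the unique positive solution of
$$\rho^2=\sigma^2r(\rho^{-1/s}).\tag{3}$$
Solving (3) replaces each monomial $Ad^\gamma$ in $r$ by $(\sigma^2A)^{2s/(2s+\gamma)}$. The first term of (1) is at most the first term in its braces, so this $\rho^2$ is within a factor 3 of the right side of (1).

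**Theorem 1.** *Let $\mathscr T$ be either class and $\rho$ its rate. Let $N\to\infty$ and $N\delta\to0$, with $m,n,\sigma,\epsilon$ varying arbitrarily. Put $\mathcal R^*=\inf_{T\in\mathscr T}\mathcal R(H_{M_N\rho},T)$.*

*(a) If $M_N\to0$ and the alternative is nonempty, then $\mathcal R^*\to1$.*

*(b) If $M_N^2\gg\log(N/\delta)$ and $mn^2\epsilon^2\to\infty$, then $\mathcal R^*\to0$.*

*(c) If $mn^2\epsilon^2$ is bounded and the alternative is nonempty, then $\liminf\mathcal R^*>0$ for every $M_N$. If moreover $mn^2\epsilon^2\to0$, then $\mathcal R^*\to1$.*

Theorems 1 and 2 of [4] assume $p<\infty$, $1/N\ll\sigma=O(1)$, $\epsilon>1/N$ and $\delta\lesssim N^{-1-\omega}$ for some $\omega>0$. Their upper bound requires $M_N^2\gg\log\log(N)\log^{3/2}(N)\log(1/\delta)$. Theorem 1 allows a wider range and a smaller $M_N$.

The statements in [4] omit the nonemptiness condition in (a) and the condition $mn^2\epsilon^2\to\infty$ in (b). Both are needed. Take $n=1$, $\epsilon=2/N$ and $\delta=N^{-2}$.

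- If $\sigma=1$, then $\rho\to\infty$. For $M_N=\rho^{-1/2}\to0$, the alternative is eventually empty and $\mathcal R^*=0$.
- If $\sigma=N^{-3/4}$, then $\rho$ decays polynomially. For every polylogarithmic $M_N$ the alternative is eventually nonempty, and $\mathcal R^*\to1$ by (c).

An empty alternative always gives $\mathcal R^*=0$. Passing to subsequences, Theorem 1 therefore proves each conclusion of Theorems 1 and 2 of [4] along every sequence for which that conclusion is true.

### 2.2. Adaptation

**Theorem 2.** *Let $0<s_{\min}<s_{\max}<\infty$, $N\to\infty$ and $\sigma\ge1/N$. Suppose that $mn^2\epsilon^2\gg\log^{5/2}N$ and $M_N^2\gg\log^{5/2}(N)\log(N/\delta)$. In either class there are protocols, not depending on $s$, whose risk against $H_{M_N\rho}$ tends to zero uniformly over $s\in[s_{\min},s_{\max}]$.*

When $\sigma\asymp1$, the conditions on $mn^2\epsilon^2$ in Theorems 1(b) and 2 cost nothing. Indeed, (2) and (3) give $\rho^2\ge1\wedge\sigma^2/(mb^2)$, so a nonempty alternative with $M_N\to\infty$ forces $mb^2\gtrsim M_N^2$.

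## 3. Private testing procedures

The upper bound has the following finite-sample form.

**Theorem 3.** *For each $\alpha\in(0,1)$ there is $C_\alpha$ such that, if $t^2\ge C_\alpha\ell\rho^2$ and $N\wedge mn^2\epsilon^2\ge C_\alpha$, some $T\in\mathscr T$ has $\mathcal R(H_t,T)\le\alpha$.*

Each procedure keeps the first $d$ coordinates of every observation and divides them by $\sigma$. A server thus holds independent $X_1,\dots,X_n\sim N(\theta,I_d)$. In this section $N\ge2$, and $\kappa\ge1$ sets the critical value.

### 3.1. Procedure I: a stabilized norm for small budgets

Let $D=32\sqrt{\log N}$. Each server draws its own independent $\xi_1,\dots,\xi_n\sim N(0,I_d)$ and computes
$$h_I=\Big\|\sum_{i\in I}X_i+\sum_{i\notin I}\xi_i\Big\|,\qquad \phi=\min_{J\subseteq[n]}\ \max_{I\subseteq J}\ \big\{h_I+D(n+|I|-2|J|)\big\}.\tag{4}$$
Its transcript is $\phi$ plus Laplace noise of scale $2D/\epsilon$. With $W\sim N(0,nI_d)$ and $\tau=\sqrt m\,Dn/w$, set
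$$T_{\rm I}=\mathbf 1\Big\{\sum_jY^{(j)}>m\,\mathbb E\|W\|+\sqrt\kappa\,\tau\Big\}.$$

**Lemma 1.** *Let $d\ge2$. The protocol is $(\epsilon,0)$-DP, and $\mathbb P_0T_{\rm I}\le C(\kappa^{-2}+N^{-1})$. The same bound holds for $\mathbb P_\theta(1-T_{\rm I})$ if $mw^2\ge C\kappa$ and*
$$\|\theta\|^2\ge C\bigg(\sqrt{\frac{\kappa d\log N}{Nw^2}}\vee\frac{\kappa\log N}{mw^2}\bigg).\tag{5}$$

### 3.2. Procedure II: sign counts for large budgets

Let $\nu^2=8d\ell/\epsilon^2$ and $v=N+m\nu^2$. Each server releases $\sum_i\operatorname{sgn}(X_i)$ plus $N(0,\nu^2I_d)$ noise, with signs taken coordinatewise. Set
$$T_{\rm II}=\mathbf 1\Big\{\Big\|\sum_jY^{(j)}\Big\|^2>dv+\kappa\sqrt d\,v\Big\}.$$

**Lemma 2.** *The protocol is $(\epsilon,\delta)$-DP, and $\mathbb P_0T_{\rm II}\le C/\kappa^2$. If $\|\theta\|^2\wedge1\ge C\kappa\ell\,r_{\rm hi}^{\rm LR}(d)$, then $\mathbb P_\theta(1-T_{\rm II})\le C/\kappa$.*

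### 3.3. Procedure III: a shared projection

Let $K=d\wedge\lceil b^2/n\rceil$, and let the seed $U$ be a uniformly random $K\times d$ matrix with orthonormal rows. The test $T_{\rm III}$ is Procedure II in dimension $K$, applied to the vectors $UX_i$.

**Lemma 3.** *The protocol is $(\epsilon,\delta)$-DP, and $\mathbb P_0T_{\rm III}\le C/\kappa^2$. If $\|\theta\|^2\wedge1\ge C_\alpha\kappa\ell\,r_{\rm hi}^{\rm SHR}(d)$, then $\mathbb P_\theta(1-T_{\rm III})\le\alpha+C/\kappa$.*

Choosing among the three procedures gives one guarantee.

**Proposition 1.** *Let $\alpha\in(0,1)$, $d\ge2$ and $mw^2\ge C_\alpha\kappa$. Some $T\in\mathscr T$ satisfies $\mathbb P_0T\le C(\kappa^{-2}+N^{-1})$, and $\mathbb P_\theta(1-T)\le\alpha+C/\kappa$ whenever $\|\theta\|^2\ge C_\alpha\kappa\ell\,r(d)$.*

## 4. Adaptive tests

Let $\bar L=\lceil C\log N\rceil$. For each $L\le\bar L$, run the test of Proposition 1 on the first $L$ resolution levels. Use privacy parameters $(\epsilon/\bar L,\delta/\bar L)$ and $\kappa=\kappa_0\sqrt{\bar L}$, where $\kappa_0$ is large. Reject if any of these tests rejects. By composition, the protocol is $(\epsilon,\delta)$-DP. Appendix B.4 shows that it proves Theorem 2.

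## 5. The minimax lower bound

**Theorem 4.** *Let $t=M\rho$, suppose that $H_t\ne\emptyset$, and let $T\in\mathscr T$.*

*(i) $\mathcal R(H_t,T)\ge1-\sqrt{1-\mathcal A^2}$, where $\mathcal A=(1-Ne^b\delta)_+\,e^{-mb^2/8}$.*

*(ii) If $M\le c$ and $N\delta\le1$, then $\mathcal R(H_t,T)\ge1-C(M+\sqrt{N\delta})$.*

The proof studies the power function $F(\theta)=\mathbb P_\theta T$ on a $d$-dimensional submodel.

- **Step 1.** Replacing one observation bounds the correlation between a test and a sum of centred statistics. In particular, it bounds $\nabla F$.
- **Step 2.** The same replacement shows that the score of a transcript has norm $O(b)$, apart from a small remainder in $L^1$.
- **Step 3.** Hence, at every point, at least half of the eigenvalues of $\nabla^2F$ are small.
- **Step 4.** A function with this property cannot be large at all the outer points of a cube. This produces an undetectable alternative.
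- **Step 5.** A direct comparison proves (i) and covers the smallest budgets.

## 6. Discussion

Shared and local randomness differ at one place in the lower bound. Without a seed, the directions examined in Step 3 may be chosen after inspecting the protocol's information matrix. They may also vary with $\theta$, because Step 4 needs only a pointwise bound.

Three questions remain open here. We do not know whether the factor $\log(N/\delta)$ can be removed. The condition on $mn^2\epsilon^2$ in Theorem 2 may not be sharp when $\sigma\to0$. Finally, evaluating (4) directly takes exponential time.

## Appendix A. Proof of Theorem 4

Take orthonormal $e_1,\dots,e_d\in\ell_2$ and consider signals $f=\sigma\sum_k\theta_ke_k$. Let $Z_{ji}\sim N(0,I_d)$ be the standardized noise of observation $i$ on server $j$ along these directions. Put $S_j=\sum_iZ_{ji}$ and $S=\sum_jS_j$. Differentiating the Gaussian likelihood gives
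$$\nabla F(\theta)=\mathbb E_\theta[TS],\qquad \nabla^2F(\theta)=\mathbb E_\theta[T(SS^\top-NI_d)].\tag{6}$$
In Steps 1–4 we assume
$$N\delta\le1\wedge\sqrt m\,b.\tag{7}$$
Unless stated otherwise, expectations are taken at a fixed $\theta$ and conditionally on $U=u$. The pairs $(X^{(j)},Y^{(j)})$ are then independent.

### A.1. Step 1: Replacing one observation

Consider one server, with sample $X$ and transcript $Y$. Write $X_{-i}$ for the sample without $X_i$. Let $Y^i$ be a transcript generated after replacing $X_i$ by an independent copy. It has the same law as $Y$.

**Lemma 4.** *Let $V$ be an integrable vector-valued function of $X$ with $\mathbb E[V\mid X_{-i}]=0$. If $\|g(y)\|\le1$ for all $y$, then*
$$\mathbb E\langle g(Y),V\rangle\le2\epsilon\,\mathbb E|\langle g(Y^i),V\rangle|+2\delta\,\mathbb E\|V\|.$$

*Proof.* Let $P,Q$ be the transcript laws for two neighbouring samples, and let $\gamma$ be a bounded function. Integrating Definition 1 over level sets gives
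$$P\gamma_+\le e^\epsilon Q\gamma_++\delta\|\gamma\|_\infty,\qquad P\gamma_-\ge e^{-\epsilon}Q\gamma_--\delta\|\gamma\|_\infty.$$
Since $1-e^{-\epsilon}\le e^\epsilon-1\le2\epsilon$, it follows that $P\gamma-Q\gamma\le2\epsilon Q|\gamma|+2\delta\|\gamma\|_\infty$. Apply this conditionally on $X$ and the copy, with $\gamma(y)=\langle g(y),V\rangle$. Finally, $\mathbb E\langle g(Y^i),V\rangle=0$, because $Y^i$ and $V$ are independent given $X_{-i}$. ∎

**Lemma 5.** *Let $V_{ji}$ be real functions of $X^{(j)}$ with*
$$\mathbb E[V_{ji}\mid X^{(j)}_{-i}]=0,\qquad \mathbb EV_{ji}^2\le v^2,\qquad \mathbb E\Big(\sum_iV_{ji}\Big)^2\le nv^2.$$
*Every test $T$ satisfies $\mathbb E\big[T\sum_{j,i}V_{ji}\big]\le3\sqrt m\,wv$.*

*Proof.* Cauchy–Schwarz gives the bound $\sqrt{mn}\,v$, so it remains to prove the bound $3\sqrt m\,bv$. Put $g_j=\mathbb E[T\mid Y^{(j)}]-\mathbb ET$. These are projections of $T-\mathbb ET$ on mutually orthogonal subspaces, so $\sum_j\mathbb Eg_j^2\le1/4$. Also $|g_j|\le1$, and $\mathbb E[TV_{ji}]=\mathbb E[g_jV_{ji}]$ by independence of the servers. Lemma 4, Cauchy–Schwarz and (7) give
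$$\sum_{j,i}\mathbb E[g_jV_{ji}]\le\sum_{j,i}\Big(2\epsilon\sqrt{\mathbb Eg_j^2}+2\delta\Big)v\le(\sqrt m\,b+2N\delta)v\le3\sqrt m\,bv.\qquad∎$$

Taking $V_{ji}=\langle z,Z_{ji}\rangle$ for a unit vector $z$ and averaging over $U$, we obtain
$$\|\nabla F\|\le3\sqrt m\,w.\tag{8}$$

### A.2. Step 2: Clipping the score

The score of server $j$ is $\hat S_j=\mathbb E[S_j\mid Y^{(j)}]$.

**Lemma 6.** *We can write $\hat S_j=A_j+B_j$, where $A_j$ and $B_j$ are centred functions of $Y^{(j)}$ and*
$$\operatorname{tr}\operatorname{Cov}(A_j)\le4b^2,\qquad \|\operatorname{Cov}(A_j)\|\le4w^2,\qquad \mathbb E\|B_j\|\le4n\delta\sqrt d.$$

*Proof.* Drop the index $j$. Let $g(Y)=\hat S/\|\hat S\|$ on the event $E=\{\|\hat S\|>2b\}$, and let $g(Y)=0$ elsewhere. Since $Z_i$ is independent of $Y^i$, Lemma 4 gives
$$\mathbb E\big[\|\hat S\|\mathbf 1_E\big]=\sum_i\mathbb E\langle g(Y),Z_i\rangle\le2b\,\mathbb P(E)+2n\delta\sqrt d.$$
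So the clipped score $\bar S=\hat S\,(1\wedge2b/\|\hat S\|)$ satisfies $\mathbb E\|\hat S-\bar S\|\le2n\delta\sqrt d$. Take $A=\bar S-\mathbb E\bar S$ and $B=\hat S-A$. The bounds follow from $\mathbb E\hat S=0$, $\|\bar S\|\le2b$ and $\operatorname{Cov}(A)\preceq\mathbb E\hat S\hat S^\top\preceq nI_d$. ∎

### A.3. Step 3: Bounding the Hessian

Put $r_0(d)=r_{\rm hi}(d)\wedge\sqrt d/(\sqrt N\,w)$.

**Lemma 7.** *For every $\theta$, every subspace $\mathcal V\subseteq\mathbb R^d$ of dimension greater than $d/2$ contains a unit vector $z$ with $z^\top\nabla^2F(\theta)z\le C/r_0(d)$.*

*Proof.* Let $\Pi$ be an orthogonal projection of rank $k$. By (6), $\operatorname{tr}(\Pi\nabla^2F)$ is the average over $U$ of
$$\mathbb E\big[T(\|\Pi S\|^2-Nk)\big]=\mathbb E\Big[T\sum_j(\|\Pi S_j\|^2-nk)\Big]+\mathbb E\Big[T\sum_{j\ne j'}\langle\hat S_j,\Pi\hat S_{j'}\rangle\Big].\tag{9}$$
Here we used independence of the servers to condition on the transcripts. Since $\|\Pi S\|^2/N$ is $\chi^2_k$, the left side is at most $N\sqrt{2d}$.

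For the first term on the right, apply Lemma 5 with $V_{ji}=\langle\Pi Z_{ji},S_j\rangle-k$ and $v^2=2nd$. This is allowed because $\mathbb E[V_{ji}\mid X^{(j)}_{-i}]=0$, $\mathbb EV_{ji}^2=(n+1)k$ and $\mathbb E(\sum_iV_{ji})^2=2n^2k$. The term is therefore at most $C\sqrt{Nd}\,w$.

For the second term, Lemma 6 gives
$$\sum_{j\ne j'}\langle\hat S_j,\Pi\hat S_{j'}\rangle=\sum_{j\ne j'}\langle A_j,\Pi A_{j'}\rangle+\sum_j\Big\langle\Pi B_j,\sum_{j'\ne j}(A_{j'}+\hat S_{j'})\Big\rangle.$$
Let $\Xi_j=\operatorname{Cov}(A_j)$ and $\Xi=\sum_j\Xi_j$. The first sum has second moment
$$2\sum_{j\ne j'}\operatorname{tr}(\Pi\Xi_j\Pi\Xi_{j'})\le2\|\Pi\Xi\Pi\|_F^2.$$
To bound the other sum, fix a unit vector $z$. By Lemma 6, $\mathbb E|\sum_{j'\ne j}\langle z,A_{j'}\rangle|\le2\sqrt m\,w$. Lemma 5, applied to the test $T'=\mathbf 1\{\sum_{j'\ne j}\langle z,\hat S_{j'}\rangle>0\}$, gives
$$\mathbb E\Big|\sum_{j'\ne j}\langle z,\hat S_{j'}\rangle\Big|=2\,\mathbb E\Big[T'\sum_{j'\ne j}\langle z,S_{j'}\rangle\Big]\le6\sqrt m\,w.$$
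As $B_j$ is independent of the other servers, this sum has $L^1$ norm at most $m\cdot4n\delta\sqrt d\cdot8\sqrt m\,w$. By (7), that is at most $32\sqrt{Nd}\,w$. Altogether, (9) is at most
$$C\min\big\{N\sqrt d,\ \sqrt{Nd}\,w+\|\Pi\Xi\Pi\|_F\big\}.\tag{10}$$

It remains to choose $\Pi$.

*Shared randomness.* Project on $\mathcal V$. For every $u$,
$$\|\Pi\Xi\Pi\|_F\le\sqrt{\|\Xi\|\operatorname{tr}\Xi}\le4mbw.$$

*Local randomness.* Now $\Xi$ does not depend on a seed, and at most $d/4$ of its eigenvalues exceed $16mb^2/d$. Project on the intersection of $\mathcal V$ with the span of the remaining eigenvectors. Then $\|\Pi\Xi\Pi\|_F\le16mb^2/\sqrt d$.

In both cases $k>d/4$. Averaging (10) over $U$ and dividing by $k$ yields
$$\frac{\operatorname{tr}(\Pi\nabla^2F)}k\le C\Big(\frac{\sqrt N\,w}{\sqrt d}+\frac1{r_{\rm hi}(d)}\Big)\le\frac{C}{r_0(d)}.$$
Some vector in an orthonormal basis of the range of $\Pi$ satisfies the claim. ∎

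### A.4. Step 4: Minimizing over a cube

**Lemma 8.** *For every $a>0$ there is $\theta\in[-a,a]^d$ with $\|\theta\|^2\ge da^2/2$ and $F(\theta)-F(0)\le Cda^2/r_0(d)$.*

*Proof.* Let $\lambda$ be twice the bound in Lemma 7, and let $\theta$ minimize $F(\theta)-\lambda\|\theta\|^2/2$ over the cube. On the span of the coordinates with $|\theta_k|<a$, the second-order condition gives $\nabla^2F(\theta)\succeq\lambda I$. By Lemma 7 there are at most $d/2$ such coordinates, so $\|\theta\|^2\ge da^2/2$. Comparing with the origin gives $F(\theta)-F(0)\le\lambda da^2/2$. ∎

We now prove (ii) under (7). It suffices to find $f\in H_t$ with $\mathbb P_fT-\mathbb P_0T\le CM$.

*Case $\rho^2\le\sigma^2r(1)$.* Shrink any element of $H_t$ to have norm exactly $t$. It stays in $H_t$. Apply (8) on the line through it. By (2), the gain in power is at most $3\sqrt m\,w\,t/\sigma\le3M$.

*Case $\rho^2>\sigma^2r(1)$.* Put $d_*=\rho^{-1/s}$. By (3) and (2), $r(d_*)>r(1)\ge1/(mb^2)$. Hence $d_*>1$ and $r_0(d_*)=r(d_*)=\rho^2/\sigma^2$.

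Choose $d=2^l\in[d_*,2d_*)$, and let $e_1,\dots,e_d$ be the coordinate vectors of level $l$. Apply Lemma 8 with $a=\sqrt{2/d}\,t/\sigma$. The resulting signal has $\|f\|_2\ge t$. For all $p$ and $q$,
$$\|f\|_{\mathcal B}\le d^{s+1/2}\sigma a=\sqrt2\,d^st\le2^{s+1/2}M\le R$$
when $M\le c$. Thus $f\in H_t$, and its gain in power is at most $Ct^2/(\sigma^2r_0(d_*))=CM^2\le CM$.

### A.5. Step 5: The smallest budgets

We no longer assume (7). Fix $f\in H_t$ and $u$. Let $p_0,p_1$ be the densities of one transcript under $0$ and $f$, with respect to a common measure.

Any two samples are joined by $n$ replacements. Iterating Definition 1 and averaging over the samples gives
$$\int(p_0-e^bp_1)_+\le\delta',\qquad \int(p_1-e^bp_0)_+\le\delta',\qquad \delta'=ne^b\delta.$$
Put $g=p_0\wedge p_1$ and $G=(p_0\vee p_1)\wedge e^bg$. Then $\int(g+G)\ge2-2\delta'$ and $g\le G\le e^bg$, so
$$\int\sqrt{p_0p_1}\ge\int\sqrt{gG}\ge\int\frac{g+G}{2\cosh(b/2)}\ge(1-\delta')_+e^{-b^2/8}.$$
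Hellinger affinities multiply over the servers. The joint laws therefore have affinity at least $\mathcal A$, and total variation distance at most $\sqrt{1-\mathcal A^2}$. Averaging over $U$ proves (i).

If $N\delta\le1$ and (7) fails, then $\sqrt m\,b<N\delta\le1$. In that case $1-\mathcal A^2\le2(1-\mathcal A)\le6N\delta$, so (ii) follows from (i). ∎

## Appendix B. Proofs for the testing procedures

### B.1. Proof of Lemma 1

*Privacy.* Fix $\xi$ and write
$$\phi=\min_J\{M_J+D(n-2|J|)\},\qquad M_J=\max_{I\subseteq J}(h_I+D|I|).$$
The quantity $M_J$ increases with $J$ and involves only the observations in $J$. Suppose that $x,x'$ differ at position $i$, and that $J$ is optimal for $x$. Then
$$M_{J\setminus\{i\}}(x')=M_{J\setminus\{i\}}(x)\le M_J(x),$$
so using $J\setminus\{i\}$ gives $\phi(x')\le\phi(x)+2D$. By symmetry the sensitivity is at most $2D$, and the protocol is $(\epsilon,0)$-DP.

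*A good event.* Write $X_i=\theta+Z_i$, $W=\sum_iZ_i$, $\beta=\|\theta\|$ and $\psi(x)=\|x\theta+W\|$. Let $W_1\sim N(0,n)$ be the component of $W$ along $\theta$, or along any fixed direction if $\theta=0$.

Suppose $I$ omits $k\ge1$ indices, and condition on $(Z_i)_{i\in I}$. For a fixed vector $y$,
$$h_I-\psi(|I|)=\Big\|y+\sum_{i\notin I}\xi_i\Big\|-\Big\|y+\sum_{i\notin I}Z_i\Big\|.$$
This is a centred, $\sqrt{2k}$-Lipschitz function of a standard Gaussian vector. Its absolute value exceeds $Dk/2$ with probability at most $2e^{-D^2k/16}=2N^{-64k}$. There are at most $n^k$ such sets. Also $\mathbb P(|W_1|>Dn/16)\le2N^{-2}$. So, with probability at least $1-C/N$, every server satisfies
$$|h_I-\psi(|I|)|\le\tfrac12D(n-|I|)\ \text{ for all }I,\qquad |W_1|\le Dn/16.$$
On this event, taking $I=J$ in (4) for the lower bound and $J=[n]$ for the upper bound gives
$$\min_{0\le x\le n}\big\{\psi(x)+\tfrac12D(n-x)\big\}\le\phi\le\max_{0\le x\le n}\big\{\psi(x)-\tfrac12D(n-x)\big\}.\tag{11}$$

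*The gain in mean.* Define
$$G(y)=\min\Big\{\sqrt{y^2+n^2\beta^2/8},\ y+Dn/8\Big\},\qquad \Delta=\mathbb E\big[G(\|W\|)-\|W\|\big].$$
The function $G(y)-y$ is nonnegative and nonincreasing, and $\|W\|^2\le2nd$ with probability at least $1/2$. Hence
$$\Delta\ge c\min\{n^{3/2}\beta^2/\sqrt d,\ n\beta,\ Dn\}.\tag{12}$$
We claim that $\phi\ge\Psi$ on the good event, for a 1-Lipschitz function $\Psi$ of $W$ with $\mathbb E\Psi\ge\mathbb E\|W\|+\Delta/2$.

Suppose first that $\beta\le D/2$. Since $\psi$ is $\beta$-Lipschitz, (11) gives $\phi=\psi(n)$, and we take $\Psi=\psi(n)$. Let $\mu=n\theta$, and let $\mu^\perp$ be its component orthogonal to $W$. We have $\|W-\mu\|=\|W-\mu+2\mu^\perp\|$, so the triangle inequality gives
$$\|W+\mu\|+\|W-\mu\|\ge2\|W+\mu^\perp\|=2\sqrt{\|W\|^2+\|\mu^\perp\|^2}.$$
Both terms on the left have mean $\mathbb E\Psi$. As $d\ge2$, we have $\|\mu^\perp\|^2\ge\|\mu\|^2/2$ with probability at least $1/2$, conditionally on $\|W\|$. The claim follows in this case.

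Now suppose that $\beta>D/2$. For $x\ge n/2$ we have $x\beta\ge4|W_1|$, so
$$\psi(x)^2=\|W\|^2+2x\beta W_1+x^2\beta^2\ge\|W\|^2+n^2\beta^2/8.$$
For $x\le n/2$,
$$\psi(x)+\tfrac12D(n-x)\ge\|W\|-|W_1|+Dn/4\ge\|W\|+Dn/8.$$
By (11), the claim holds with $\Psi=G(\|W\|)$.

*Error probabilities.* Replace $\phi$ by $\Psi$ in each transcript. We have $\sqrt n\vee\epsilon^{-1}=n/w$, so Gaussian concentration and the Laplace moments bound each centred fourth moment by $C(Dn/w)^4$. The sum over the servers then has centred fourth moment at most $C\tau^4$. It deviates from its mean by $\sqrt\kappa\,\tau$ or more with probability at most $C/\kappa^2$.

Under the null, $\phi=\Psi=\|W\|$ on the good event, which gives the level. Under the alternative, (5), (12) and $mw^2\ge C\kappa$ give $m\Delta/2\ge2\sqrt\kappa\,\tau$, which gives the power. ∎

### B.2. Proof of Lemma 2

The vector of sign counts has sensitivity $2\sqrt d$, so the protocol is $(\epsilon,\delta)$-DP.

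Let $\mu_k=\mathbb E\operatorname{sgn}(X_{1,k})$. Then $|\mu_k|=\mathbb P(|N(0,1)|\le|\theta_k|)\ge c(|\theta_k|\wedge1)$, so $\|\mu\|^2\ge c(\|\theta\|^2\wedge1)$.

The coordinates of $\sum_jY^{(j)}$ are independent. Coordinate $k$ has mean $N\mu_k$, variance $v-N\mu_k^2$ and centred fourth moment at most $Cv^2$. Thus $Q=\|\sum_jY^{(j)}\|^2-dv$ satisfies
$$\mathbb EQ=N(N-1)\|\mu\|^2,\qquad \operatorname{Var}Q\le C(dv^2+v\,\mathbb EQ).$$
By Chebyshev's inequality, the level is at most $C/\kappa^2$, and the type II error is at most $C/\kappa$ once $\mathbb EQ\ge2\kappa\sqrt d\,v$. This last condition holds because
$$\frac{\sqrt d\,v}{N^2}=\frac{\sqrt d}N+\frac{8\ell d^{3/2}}{mb^2}\le C\ell\,r_{\rm hi}^{\rm LR}(d).\qquad∎$$

### B.3. Proof of Lemma 3

Given $U$, the projected observations are $N(U\theta,I_K)$. Privacy and the level follow from Lemma 2.

The ratio $\|U\theta\|^2/\|\theta\|^2$ has the law of $Q_K/Q_d$, where $Q_k$ is the sum of the first $k$ terms of a sequence of independent $\chi^2_1$ variables. For $0<x<1$, we have $\mathbb P(Q_d>d/x)\le x$ and
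$$\mathbb P(Q_K\le xK)\le e\,\mathbb Ee^{-Q_K/(xK)}=e\Big(1+\frac2{xK}\Big)^{-K/2}\le e\sqrt{x/2}.$$
So, for small $x$ depending only on $\alpha$, with probability at least $1-\alpha$,
$$\|U\theta\|^2\wedge1\ge x^2(K/d)(\|\theta\|^2\wedge1).$$
Since $d\wedge(b^2/n)\le K\le2b^2/w^2$,
$$\frac dK\,r_{\rm hi}^{\rm LR}(K)=\frac d{\sqrt K\,N}\vee\frac{d\sqrt K}{mb^2}\le\sqrt2\,r_{\rm hi}^{\rm SHR}(d).$$
Lemma 2 now gives the power. ∎

### B.4. Proofs of Proposition 1 and Theorems 1–3

*Proof of Proposition 1.* Put $\beta_0^2=C_\alpha\kappa\ell\,r(d)$. If $r(d)=r_{\rm hi}(d)$ and $\beta_0\le1$, use Lemma 2 or Lemma 3, according to the class.

Otherwise use Lemma 1. By (2), $\beta_0^2\ge C_\alpha\kappa\ell/(mw^2)$, which covers the second term of (5). The first term is covered directly if $r(d)=r_{\rm lo}(d)$. In the remaining case, $r(d)=r_{\rm hi}(d)$ and $\beta_0>1$, so (2) gives
$$\beta_0^2\ge\beta_0\ge\sqrt{\frac{C_\alpha\kappa\ell d}{Nw^2}}.$$
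Finally, $N\ge mw^2\ge\kappa$, so the type II error in Lemma 1 is at most $C/\kappa$. ∎

*Proof of Theorem 3.* If $H_t$ is empty, never reject. Otherwise, since $p\ge2$, every $f\in H_t$ has $\|f_{l\cdot}\|_2\le R2^{-ls}$. Hence $t\le C$, and the part of $f$ above level $L$ has norm at most $C2^{-Ls}$.

Take the least $L\ge1$ for which this bound is at most $t/2$. The first $L$ levels contain $d$ coordinates, where $2\le d\le Ct^{-1/s}\le C\rho^{-1/s}$. By (3), $\sigma^2r(d)\le C\rho^2$. Therefore
$$\|\theta\|^2\ge\frac{3t^2}{4\sigma^2}\ge c\,\frac{t^2}{\rho^2}\,r(d).\tag{13}$$
Apply Proposition 1 with $\alpha/2$ in place of $\alpha$ and with $\kappa$ a large constant, noting that $mw^2=N\wedge mn^2\epsilon^2$. ∎

*Proof of Theorem 1.* Part (a) follows from Theorem 4(ii). Part (b) follows from Theorem 3, since $\alpha$ is arbitrary. Part (c) follows from Theorem 4(i), because $Ne^b\delta\to0$ when $mb^2$ is bounded. ∎

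*Proof of Theorem 2.* The constants in (13) are uniform over $s\in[s_{\min},s_{\max}]$. We have $r(d)\ge\sqrt d/N$, so (3) gives $\rho^{-1/s}\le1\vee(N/\sigma^2)^2\le N^6$. The level $L$ used for (13) is therefore among those tried in Section 4.

Dividing the privacy parameters by $\bar L$ multiplies $r$ by at most $\bar L^2$ and $\ell$ by at most a constant. It replaces $mw^2$ by $N\wedge(mb^2/\bar L^2)$, which is of larger order than $\sqrt{\bar L}$. Thus Proposition 1 applies for large $N$.

By a union bound, the type I error is at most $C\kappa_0^{-2}+C\bar L/N$. By (13) and $M_N^2\gg\bar L^{5/2}\ell$, the type II error is at most $\alpha+o(1)$, uniformly in $s$. Let $\alpha\to0$ and $\kappa_0\to\infty$ slowly enough. ∎
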